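\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\be}{\mathbb E}
\newcommand{\bp}{\mathbb P}
\newcommand{\br}{\mathbb R}
\newcommand{\bff}{\boldsymbol F}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cg}{\mathcal G}
\newcommand{\hX}{\widehat X}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Brownian Motion on Random Nested Fractals]{Brownian Motion on $V$-variable and Random Recursive Nested Fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diffusions on random Sierpinski gaskets are built from one electrical network which all the generating function systems reproduce. Other nested fractals need have no such network, and the existence of a limiting Dirichlet form has been open even for scale irregular ones. We prove that the graph energies and simple random walks converge on every scale irregular nested fractal ($V=1$) and, for simple nested families, on almost every $V$-variable fractal with one irreducible generator and on almost every planar random recursive fractal ($V=\infty$). In each random model we obtain the spectral dimension and the on-diagonal heat kernel exponent. Irreducibility cannot be dropped: there are Vicsek families for which the limit exists if $V=1$ or $V=\infty$, and for no other $V$.
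\end{abstract}

\maketitle

\section{Introduction}

Brownian motion on a nested fractal rests on a fixed point theorem. Lindstr\o m \cite{Lin} found a network on the boundary, an \emph{eigenform}, which is reproduced up to a scalar when copies of it are glued together according to the iterated function system (IFS). Sabot \cite{Sab} showed that the symmetric eigenform is unique, and Peirone \cite{Pei1} that the iterated gluing converges. Without exact self-similarity there is no such fixed point to start from. For planar critical percolation the scaling limit of the random walk was obtained only recently \cite{DMMY}.

The basic models of random self-similarity mix several IFSs. One may choose an IFS for each level (scale irregular fractals), or for each cell (random recursive fractals), or allow at most $V$ different subfractals at each level ($V$-variable fractals \cite{BHS}). For gaskets, diffusions on these were constructed in \cite{Ham1,BH}, \cite{Ham2} and \cite{FHH} respectively. All these papers use the fact that a simplex carries only one symmetric network, which is therefore an eigenform of every IFS in the family. Freiberg, Hambly and Hutchinson \cite[Section 1]{FHH} note that beyond gaskets the existence of a limiting form is unsolved, even for $V=1$, and identify this as the obstacle to a more general spectral theory.

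Here we solve this problem for large classes of nested fractals. It differs from homogenization on a fixed nested fractal \cite{KK,CHK,CJQ}, where randomness enters only at the smallest scale and the limit is a deterministic eigenform. For us randomness enters at all scales, the limit is random, and when $V>1$ it is symmetric only in law.

\subsection*{Model problems}

Divide a square into $3\times3$ or $5\times5$ subsquares. The crosses $C(3)$ and $C(5)$ keep the subsquares on the two diagonals. The chequerboard $B(5)$ keeps the 13 subsquares having the colour of the corners.

\subsubsection*{A family with no common eigenform}
The symmetric eigenform of $C(3)$ is the complete graph on the corners with equal conductances. Gluing it according to $B(5)$ gives resistances between adjacent and opposite corners in the ratio $23:24$. So the method used for gaskets is unavailable for $\{C(3),B(5)\}$. We shall see that the limit exists for all $1\le V\le\infty$.

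\subsubsection*{A family with no limit}
For $\{C(3),C(5)\}$ the limit exists if $V=1$ or $V=\infty$. For every other $V$ the logarithm of the ratio of the two diagonal resistances performs a random walk, and there is no limit.

\subsection*{Results}
\emph{Each of Sections 2--6 opens with an outline of its arguments.}

We fix a finite family of nested IFSs on a common polytope $\Delta$, with cells meeting only at vertices. The family is \emph{simple} if each IFS consists of homotheties of one ratio and $\Delta$ is a regular polygon, simplex or cross-polytope. All edges of the level $n$ graph have unit conductance. We prove that the rescaled graph forms converge to a non-degenerate limit
\begin{enumerate}
\item[(a)] for $V=1$, for every family and every sequence of its members (Theorem~\ref{thm:one});
\item[(b)] for $1<V<\infty$, almost surely, for every simple family with at least one irreducible member (Theorem~\ref{thm:V});
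\item[(c)] for $V=\infty$, almost surely, for every simple planar family (Theorem~\ref{thm:inf}).
\end{enumerate}
Up to a scalar, the limit is the same for any other symmetric choice of conductances in the smallest cells. In (b) the choice need not even be symmetric, a random form of the restoration of isotropy of \cite{BHHW}.

Irreducibility is automatic on simplices and odd polygons. On cross-polytopes and $2p$-gons with $p$ prime, including squares and hexagons, it can fail only for IFSs shaped like a Vicsek cross (Proposition~\ref{prop:irr}). For families of crosses with unequal ratios, (b) is false (Theorem~\ref{thm:fail}).

In cases (a)--(c) the simple random walks converge to a diffusion (Theorem~\ref{thm:walk}). In the random models its eigenvalue counting function and heat kernel satisfy, almost surely and uniformly in $x$,
\[
\mathcal N(s)=s^{d_s/2+o(1)},\qquad p_t(x,x)=t^{-d_s/2+o(1)},\qquad \frac{d_s}2=\frac{d_f^r}{d_f^r+1},
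\]
where $d_f^r$ is the Hausdorff dimension in the resistance metric (Theorem~\ref{thm:spec}).

For simple families two cases are left open. One is $V=\infty$ in dimension at least three. The other is $1<V<\infty$ on a $2m$-gon with $m$ composite, when no member is irreducible.

Section 2 contains the geometry. Section 3 treats the renormalization maps and proves (a). Sections 4 and 5 prove (b) and (c), and Section 6 deals with the diffusion and its spectrum. The letters $c,C$ denote positive constants whose values may change.

\section{Geometry of Random Nested Fractals}

\subsection{Overview}
We define the families and the three models. A degenerate network splits the boundary into clusters, and we record how these are transmitted from one scale to the next.

\subsection{Families of Nested IFSs}

Let $V_0$ be a set of $k$ points, the \emph{corners}, spanning $\br^d$ with $d\ge2$ and having barycentre $0$. Assume that for all distinct $x,y\in V_0$ the reflection $g_{xy}$ exchanging $x$ and $y$ preserves $V_0$. Let $G$ be the group generated by these reflections and $\Delta$ the convex hull of $V_0$.

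\begin{defn}
A \emph{nested IFS} is a finite set $F=\{\psi_i\}$ of contracting similitudes such that
\begin{enumerate}
\item the \emph{cells} $\psi_i(\Delta)$ lie in $\Delta$, their union is connected, and two of them meet at most in one common vertex;
\item $G$ permutes the cells;
\item for each $x\in V_0$ one of the maps, written $\psi_x$, is a homothety with centre $x$.
\end{enumerate}
It is \emph{simple} if $\Delta$ is a regular polygon, simplex or cross-polytope and $\psi_i(z)=\ell z+b_i$ for some $\ell=\ell_F>0$.
\end{defn}

Thus nesting is required of the convex hulls, which allows different IFSs to be mixed. The corner $x$ lies only in the cell $\psi_x(\Delta)$, and this cell contains no other corner. We say that the vertex $\psi_i(z)$ has \emph{label} $z$ in cell $i$. A point shared by two cells is a \emph{junction}. Throughout, $\bff$ is a finite family of nested IFSs on $\Delta$, each with at most $N$ maps.

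\subsection{Trees and Necks}

A \emph{tree} $T$ has an IFS $F^w\in\bff$ at each node $w$, and a child $wi$ for each map of $F^w$. Write $|w|$ for the level of $w$, $\psi_w$ for the composition of the maps along its branch, and $\sigma^wT$ for the subtree at $w$. The nodes $x^l=x\cdots x$ form the \emph{spine} at the corner $x$. Put
\[
V_n=\bigcup_{|w|=n}\psi_w(V_0),\qquad V_*=\bigcup_nV_n,\qquad K=\overline{V_*},\qquad K_w=K\cap\psi_w(\Delta).
\]
A \emph{finite tree} is a truncation $T|n$ at a level $n\ge1$. We identify its leaves $w$ with the $n$-cells $\psi_w(\Delta)$.

The tree is \emph{scale irregular} if $F^w$ depends only on $|w|$. Fix a probability $P$ charging every member of $\bff$. In the \emph{random recursive} tree ($V=\infty$) the $F^w$ are independent with law $P$.

For $V<\infty$ we use the model of \cite[Section 2]{FHH}. An environment gives each type $v\in\{1,\dots,V\}$ an IFS with law $P$, and gives each map of this IFS a uniformly distributed type, all independently. The root has a uniform type. At each level an independent environment determines, from the type of a node, its IFS and the types of its children. The level of the children is a \emph{neck} if all the types assigned by the environment are equal.

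Let $0=n(0)<n(1)<\cdots$ be the necks. All subtrees at a neck coincide. The finite tree leading from a node at one neck to the next neck is a \emph{block}. The blocks are i.i.d.\ with geometrically distributed depth, and each $F\in\bff$ occurs as a block of depth one with positive probability.

For a simple IFS we have $g\psi_i=\psi_{g(i)}g$ for $g\in G$. Hence $G$ acts on trees by relabelling children. This action preserves the laws of a block and of the random recursive tree.

\subsection{Junctions and Partitions}\label{sec:junc}

In this subsection $\bff$ is simple. Two leaves of a finite tree can meet only at a junction of two sibling ancestors, and there they have the same labels as those ancestors. So the next lemma holds for leaves as well as for cells.

\begin{lem}\label{lem:junc}
Let two cells meet at $\psi_i(z)=\psi_j(z')$.
\begin{enumerate}
\item[(a)] If $\Delta$ is an even polygon or a cross-polytope, then $z'=-z$. If $\Delta$ is an odd polygon, the angle between $z$ and $z'$ is $\pi-\pi/k$.
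\item[(b)] Suppose $i=x\in V_0$. For a polygon $z\cdot x<0$, and for a cross-polytope $z=-x$.
\end{enumerate}
\end{lem}

\begin{proof}
The tangent cones of $\Delta$ at $z$ and $z'$ meet only in $0$. For a polygon the cone at $z$ has axis $-z$ and half-angle $\pi/2-\pi/k$. For a cross-polytope the two cones share the vector $-z-z'$. This gives (a).

In (b), the vector $\psi_j(x)-x=\ell(z-z')$ lies in the cone at $x$. For a cross-polytope this forces $z=-x$. For a polygon $z-z'$ makes an angle at most $\pi/2k$ with $z$, so $z$ makes an acute angle with $-x$.
\end{proof}

When $\Delta=-\Delta$, call the diagonal $[-x,x]$ \emph{covered} if it is a union of diagonals $\psi_w([-x,x])$ of leaves. If all diagonals are covered, they pass through one leaf centred at $0$, since otherwise $0$ would be a junction violating (a).

Given a partition $J$ of $V_0$ and a finite tree $\tau$, join $\psi_w(y)$ to $\psi_w(z)$ whenever $w$ is a leaf and $y,z$ lie in one class of $J$. The resulting clusters induce a partition $\Phi_\tau J$ of $V_0$.

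\begin{lem}\label{lem:part}
\begin{enumerate}
\item[(a)] Every singleton of $J$ is a singleton of $\Phi_\tau J$.
\item[(b)] For a simplex, $\Phi_\tau J$ refines $J$.
\item[(c)] For a cross-polytope, suppose that $J$ and $\Phi_\tau J$ have the same singletons. Then every other class of $J$ is invariant under $z\mapsto-z$, and $\Phi_\tau J$ refines $J$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A corner lies in only one leaf.

(b) A class $I$ spans a face of $\Delta$. The vertices of a leaf which lie in this face are either none or those with labels in $I$. Hence no cluster leaves the face.

(c) By Lemma~\ref{lem:junc}(b), if $x$ is not a singleton of $\Phi_\tau J$ then $x$ and $-x$ lie in one class of $J$. By Lemma~\ref{lem:junc}(a), all labels met in the cluster of $x$ lie in that class.
\end{proof}

\section{Renormalization Maps}

\subsection{Overview}
We set up the trace maps and their duals, allowing degenerate networks, and prove an estimate special to the plane. Lemma~\ref{lem:rigid} is the source of uniqueness in all three models. It adapts to varying networks the Perron--Frobenius argument at a corner used in \cite{Sab,Pei1,Pei2}. With Lindstr\o m's reflection argument it settles the scale irregular case. Hilbert's metric was introduced to this subject by Metz \cite{Met2}.

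\subsection{Forms and Traces}\label{sec:forms}

Let $\cd$ be the cone of forms $X(f)=\sum_{\{x,y\}}c_{xy}(f(x)-f(y))^2$ on $V_0$ with $c_{xy}\ge0$. Let $\cd^\circ$ consist of the \emph{non-degenerate} ones, which vanish only on constants. The form with all $c_{xy}=1$ is $D$. Inequalities between forms are pointwise. Put
\[
|X|=\sum_{\{x,y\}}c_{xy}=\frac12\sum_xX(1_x).
\]
The \emph{current} of $f$ at $x$ is $X(f,1_x)$. Hilbert's distance on $\cd^\circ$ is $h(X,X')=\log\max(X/X')+\log\max(X'/X)$.

For a finite tree $\tau$ with forms $X_w$ on its leaves, the \emph{trace} is
\[
\Lambda_\tau((X_w))(f)=\min\Big\{\sum_wX_w(u\circ\psi_w):u|_{V_0}=f\Big\}.
\]
We write $\Lambda_\tau X$ if every $X_w=X$, and $\Lambda_F$ if $\tau$ is the single IFS $F$. For non-degenerate forms the minimizer $u$ is the harmonic extension of $f$, and we write $f_w=u\circ\psi_w$.

The trace is monotone and homogeneous, so it does not increase $h$. It is continuous on $\cd$, because the minimum may be taken over $\min f\le u\le\max f$. If $\tau$ has depth $n$, then $C^{-n}D\le\Lambda_\tau D\le C^nD$. For $X=\Lambda_F((X_i))$ with $X_i\in\cd^\circ$, test functions constant on $V_1\setminus V_0$ give
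\begin{equation}\label{eq:series}
\frac1{X(1_x)}\ge\frac1{X_x(1_x)}+\frac1{\sum_{y\in V_0\setminus\{x\}}X_y(1_y)}.
\end{equation}
In particular $|\Lambda_\tau X|<|X|$ for $X\in\cd^\circ$.

A family $(E_w)_{w\in T}$ in $\cd^\circ$ is \emph{compatible} if $E_w=\Lambda_{F^w}((E_{wi})_i)$ for all $w$. For $n\ge|w|$ let $X^w_n$ be the trace on the vertices of the cell $w$ when each of its $n$-cells carries $D$. Put $X_n=X_n^\emptyset$.

\begin{defn}\label{def:conv}
The \emph{graph forms of $T$ converge} if there are $\rho_n>0$, forms $E_w\in\cd^\circ$, and constants $c>0$, $0<\theta<1$, such that
\begin{enumerate}
\item[(L1)] $X_n^w/\rho_n\to E_w$ for every $w$;
\item[(L2)] $X_n^w/\rho_n\ge c\,\theta^{-|w|}D$ whenever $n\ge|w|$.
\end{enumerate}
The limit $(E_w)$ is then compatible.
\end{defn}

We also need short circuits. For $X\in\cd^\circ$ and $\varphi:V_0\to\br$ with sum zero, put $X^*(\varphi)=\sup_f(2\varphi\cdot f-X(f))$. Let $\cd^*$ be the closure of $\{X^*:X\in\cd^\circ\}$. For $Y\in\cd^*$ define the pseudometric $R_Y(x,y)=Y(1_x-1_y)$ and $|Y|=\sum_{\{x,y\}}R_Y(x,y)$. Then $R_{X^*}$ is the effective resistance of $X$, and
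\begin{equation}\label{eq:basic}
c_{xy}\le\frac1{R_{X^*}(x,y)}\le X(1_x),\qquad h(X,D)=\log(|X|\,|X^*|)+O(1).
\end{equation}
By Thomson's principle $(\Lambda_\tau X)^*=\Lambda_\tau^*X^*$, where $\Lambda^*_\tau Y(\varphi)$ is the minimum of $\sum_wY(\varphi_w)$ over all ways of writing $\varphi$ as a sum of zero-sum functions $\varphi_w$ on the vertices of the leaves. An electrical flow has no cycles, so its currents satisfy
\begin{equation}\label{eq:flow}
\|\varphi_w\|_\infty\le\|\varphi\|_1.
\end{equation}
We include this constraint in the definition. Then $\Lambda^*_\tau$ is continuous on $\cd^*$.

Regard $X\in\cd$ and $Y\in\cd^*$ as matrices acting on zero-sum vectors, and let $\langle X,Y\rangle$ be the largest eigenvalue of their product. Thus $\langle X,X'^*\rangle=\max(X/X')$. Computing the matrix trace, and using monotonicity and continuity, we get
\begin{equation}\label{eq:pair}
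\frac1k\sum_{\{x,y\}} c_{xy}R_Y(x,y)\le\langle X,Y\rangle\le|X|\,|Y|,\qquad
\langle\Lambda_\tau X,\Lambda^*_\tau Y\rangle\le\langle X,Y\rangle.
\end{equation}

Let $J(X)$ be the partition of $V_0$ into the components of $X$, and $J(Y)$ the partition into classes at $R_Y$-distance zero. If $I$ is a class of $J(Y)$ and $X^*\to Y$, then $X(1_I)$ stays bounded by \eqref{eq:basic}, while $X^*(\varphi)\ge(\varphi\cdot1_I)^2/X(1_I)$. So $Y(\varphi)=0$ exactly when $\varphi$ has sum zero on each class. It follows that
\begin{equation}\label{eq:J}
J(\Lambda_\tau X)=\Phi_\tau J(X),\qquad J(\Lambda^*_\tau Y)=\Phi_\tau J(Y).
\end{equation}

\subsection{A Planar Estimate}

In the plane, a large resistance anywhere in a cell can be used to isolate a corner.

\begin{lem}\label{lem:planar}
Let $\bff$ be simple and planar. There is $C$ such that every form $X=\Lambda_\tau D$ has a corner $x$ with the following property. If the leaf at $x$ of any finite tree carries $X$, then whatever the other leaves carry, the trace $X'$ satisfies $X'(1_x)\le C/|X^*|$.
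\end{lem}

\begin{proof}
By Lemma~\ref{lem:junc}(b), it suffices to find $x$ and $I$ with $x\in I\subset\{z:z\cdot x\ge0\}$ and $X(1_I)\le C/|X^*|$. Indeed, the copy of $I$ in the leaf at $x$ meets no other leaf, and we can use its indicator as a test function.

Replace $D$ by the cycle formed by the sides of $\Delta$. This changes resistances by a bounded factor and makes the network planar. Let $x,y,x',y'$ be corners in cyclic order, and let $v$ be the potential of a unit current from $x$ to $y'$. By the maximum principle, $x'$ is joined to $x$ in $\{v\ge v(x')\}$ and $y$ is joined to $y'$ in $\{v\le v(y)\}$. These paths meet, so
\[
0\le2(v(y)-v(x'))=R(x,x')+R(y,y')-R(x,y)-R(x',y').
\]
(This is the Kalmanson inequality, see \cite{For}.) Hence the resistances of $X$ satisfy $R(x,y)\le C(R(x,x')+R(y,y'))$.

Suppose that no constant works, and pass to a limit $Y$ of $X^*/|X^*|$ along a sequence of counterexamples. The partition $J(Y)$ is non-crossing and has at least two classes. At least two of its classes are therefore arcs, and one of these, $I$, has at most $k/2$ points. If $x$ is a middle point of $I$, then $I\subset\{z:z\cdot x\ge0\}$. By \eqref{eq:basic}, $X(1_I)|X^*|$ is bounded along the sequence, a contradiction.
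\end{proof}

\subsection{Harmonic Functions at a Corner}

\begin{lem}\label{lem:pos}
If $\tau$ has depth two and its leaves carry non-degenerate forms, then all conductances of the trace are positive.
\end{lem}

\begin{proof}
In the adjacency graph of the cells of an IFS, take a minimal subtree containing the corner cells. An end of this subtree is a corner cell whose removal leaves the other corner cells connected. By symmetry every corner cell has this property.

Now join corners $x,y$ by a chain of $1$-cells. Where the chain crosses the cell at another corner $z$, it can be routed through $2$-cells other than $zz$. So $x$ and $y$ are joined by a path avoiding the other corners.
\end{proof}

A compatible family is \emph{recurrent at $x$} if, along a subsequence of $l$, the forms $(E_{x^lv})_{|v|=3}$ lie in a fixed compact subset of $\cd^\circ$ after multiplication by a scalar depending only on $l$.

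\begin{lem}\label{lem:corner}
Let $(E_w)$ be recurrent at $x$, and let $f,g$ have non-zero current at $x$. Along the subsequence, the $E_{x^l}$-angle between the lines spanned by $f_{x^l}$ and $g_{x^l}$ tends to zero.
\end{lem}

\begin{proof}
We work with functions vanishing at $x$. The map $f_{x^l}\mapsto f_{x^{l+1}}$ is a matrix of hitting probabilities. Its entries are positive, since by Lemma~\ref{lem:pos} the network on $V_1\setminus V_0$ is connected and adjacent to every corner. Along the subsequence they are bounded below. By Birkhoff's contraction theorem for positive matrices, the positive vectors $(1_z)_{x^l}$, $z\ne x$, are asymptotically proportional entry by entry.

The functional $\pi_l(u)=-E_{x^l}(u,1_x)$ has positive coefficients. Also $\pi_l(f_{x^l})=\pi_0(f)$, as the current at $x$ is the same at every level. Hence there are positive vectors $q_l$ with $\pi_l(q_l)=1$ and $(1_z)_{x^l}=(\pi_0(1_z)+o(1))q_l$ entrywise. By linearity $f_{x^l}=(\pi_0(f)+o(1))q_l$, and similarly for $g$. So the Euclidean angle tends to zero. Along the subsequence it is comparable to the $E_{x^l}$-angle.
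\end{proof}

\begin{lem}\label{lem:rigid}
Let $(E_w)$ and $(E'_w)$ be compatible, with $t^-E_w\le E'_w\le t^+E_w$ for all $w$, where $0<t^-<t^+$. Put $S^\pm_w=\{f:E'_w(f)=t^\pm E_w(f)\}$, and take extensions and currents with respect to $(E_w)$.
\begin{enumerate}
\item[(a)] If $f\in S^\pm_\emptyset$, then $f_w\in S^\pm_w$ for all $w$.
\item[(b)] If $(E_w)$ is recurrent at $x$, then for no $l$ do both $S^+_{x^l}$ and $S^-_{x^l}$ contain a function with non-zero current at $x$.
\end{enumerate}
\end{lem}

\begin{proof}
All sums are over one level. If $f\in S^+_\emptyset$, then
\[
t^+E_\emptyset(f)=E'_\emptyset(f)\le\sum E'_w(f_w)\le t^+\sum E_w(f_w)=t^+E_\emptyset(f),
\]
so equality holds term by term. If $f\in S^-_\emptyset$, exchange the roles of the families. The equalities then also show that the two harmonic extensions agree. This proves (a).

The spaces $S^\pm_w$ are eigenspaces of $E'_w$ relative to $E_w$, so they are $E_w$-orthogonal. Thus (b) follows from (a) and Lemma~\ref{lem:corner}, applied to the subtree at $x^l$.
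\end{proof}

\subsection{Scale Irregular Fractals}

Two pairs of corners at the same distance are equivalent under $G$. So a form is $G$-invariant exactly when $c_{xy}$ depends only on $|x-y|$, and each $\Lambda_F$ preserves this property. Let $\mathcal M$ be the set of non-zero forms for which $c_{xy}$ is a non-increasing function of $|x-y|$. The next lemma is Lindstr\o m's \cite{Lin}. We include the proof for our class of IFSs.

\begin{lem}\label{lem:cone}
The set $\mathcal M$ is an $h$-bounded subset of $\cd^\circ$, and $\Lambda_F\mathcal M\subset\mathcal M$.
\end{lem}

\begin{proof}
For the first claim we show that the nearest neighbour graph on $V_0$ is connected. Otherwise take a closest pair $x,y$ in different components, and a nearest neighbour $z$ of $x$. Then $x'=g_{zy}x$ is a nearest neighbour of $y$, and
\[
|x-x'|=\frac{|x-y|^2-|x-z|^2}{|z-y|}<|x-y|,
\]
a contradiction.

Put $X\in\mathcal M$ in each cell of $F$, and let $c(a,b)$ be the resulting conductances. Let $g=g_{yz}$ and let $O$ be the open half-space of points nearer to $y$ than to $z$. A cell with vertices in both $O$ and $gO$ overlaps its mirror image, and so equals it. Hence $c(a,b)\ge c(a,gb)$ for distinct $a,b\in O$.

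The harmonic extension $u$ of $1_y-1_z$ is odd under $g$. By the last inequality, replacing $u$ by $|u|$ on $O$ and by $-|u|$ on $gO$ does not increase its energy. So $u\ge0$ on $O$. For a corner $x\in O\setminus\{y\}$, the conductances $c'$ of $\Lambda_FX$ therefore satisfy
\[
c'_{xy}-c'_{xz}=\sum_{b\in O\setminus\{x\}}\big(c(x,b)-c(x,gb)\big)u(b)\ge0.\qedhere
\]
\end{proof}

By Brouwer's theorem each $F$ has an eigenform $D_F\in\mathcal M$. Suitable multiples of $D_F$ form a compatible family on the tree with $F$ at every node. For this family let $Q(f)$ be the set of $y\in V_0$ such that some $f_w$ has non-zero current at $y$.

\begin{defn}
The IFS $F$ is \emph{irreducible} if $Q(f)=V_0$ for every non-constant $f$.
\end{defn}

This is close to Peirone's criterion for uniqueness of the eigenform \cite{Pei2}, and part (b) below is a case of the convergence theory of \cite{Pei1}.

\begin{propn}\label{prop:contr}
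Fix $H<\infty$. As $n\to\infty$:
\begin{enumerate}
\item[(a)] $h(\Lambda_{F_1}\cdots\Lambda_{F_n}X,\Lambda_{F_1}\cdots\Lambda_{F_n}X')\to0$, uniformly over sequences in $\bff$ and $G$-invariant $X,X'$ within distance $H$ of $D$;
\item[(b)] if $F$ is irreducible, $h(\Lambda_F^nX,D_F)\to0$, uniformly over all $X$ within distance $H$ of $D_F$.
\end{enumerate}
\end{propn}

\begin{proof}
In both cases all iterates lie in a fixed ball about $D$, by Lemma~\ref{lem:cone}. The distance between the two sequences of iterates is bounded and non-increasing. If the claim fails, there are arbitrarily long runs of steps during which this distance exceeds a fixed positive number and drops by an arbitrarily small amount.

Normalize both forms at the end of such a run and pass to a limit. We obtain compatible families $(E_l),(E'_l)$ on a scale irregular tree, depending only on the level $l$, with $h(E_l,E'_l)$ equal to a positive constant. They are recurrent at every corner. Since $\max(E'_l/E_l)$ is non-decreasing in $l$ and $\min(E'_l/E_l)$ is non-increasing, these are constants $t^+>t^-$. Both spaces $S_0^\pm$ of Lemma~\ref{lem:rigid} contain non-constant functions.

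In (a) these spaces are $G$-invariant. So each contains a function with non-zero current at any given corner, contrary to Lemma~\ref{lem:rigid}(b).

In (b) we take $E_l$ to be the multiples of $D_F$. Choose $f\in S_0^-$ with non-zero current at some $x$, and a non-constant $g\in S_0^+$. By irreducibility some $g_w$ has non-zero current at $x$. With $l=|w|$, the functions $g_w\in S_l^+$ and $f_{x^l}\in S_l^-$ give the same contradiction.
\end{proof}

\begin{thm}\label{thm:one}
The graph forms of every scale irregular tree converge. Up to a scalar, the limit is unchanged if $D$ is replaced by any $G$-invariant form in $\cd^\circ$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:cone} and Proposition~\ref{prop:contr}(a), each sequence $(X_n^w)_n$ is Cauchy for $h$, with a limit independent of the starting form. This gives (L1) with $\rho_n=|X_n|$. By \eqref{eq:series} and compactness, there is $\theta<1$ with $|\Lambda_FX|\le\theta|X|$ on any given ball about $D$. This gives (L2).
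\end{proof}

\subsection{Irreducible and Cruciform IFSs}

A simple IFS with $\Delta=-\Delta$ is \emph{cruciform} if each diagonal is covered, and no two cells of one diagonal are joined by a chain of cells off that diagonal. The crosses $C(3)$ and $C(5)$ are cruciform. The chequerboard $B(5)$, the hexagasket and Lindstr\o m's snowflake are not.

\begin{propn}\label{prop:irr}
A simple IFS on a simplex or an odd polygon is irreducible. A simple IFS on a cross-polytope, or on a $2p$-gon with $p$ prime, is irreducible or cruciform.
\end{propn}

\begin{proof}
Let $u_x$ be the Perron vector of the map $f\mapsto f_x$ on functions vanishing at $x$. Then $x\in Q(u_x)$. If $y\in Q(f)$, Lemma~\ref{lem:corner} shows that $u_y$ lies in the span of the constants and the $f_w$. Hence $Q(u_y)\subset Q(f)$. By symmetry the sets $Q(u_x)$ have equal size, so they form a $G$-invariant partition of $V_0$. The IFS is irreducible if this partition has one class.

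A non-zero current passes through some junction, so each class contains two labels $z,z'$ as in Lemma~\ref{lem:junc}. For a simplex or an odd polygon this forces a single class. In the other cases the only alternative is $Q(u_x)=\{x,-x\}$.

Assume this alternative. The current of $u_x$ then enters and leaves cells only at the labels $\pm x$, so it runs along straight lines, which can end only at corners. Thus the diagonal is covered, and the harmonic extension is constant on each cell off the diagonal. In a diagonal cell the values at labels other than $\pm x$ lie strictly between those at $\pm x$. They therefore differ from one diagonal cell to another, and no chain of other cells can join two diagonal cells.
\end{proof}

\section{Convergence on $V$-Variable Fractals}

\subsection{Overview}
Here $\bff$ is simple and $1<V<\infty$. A block need not be symmetric, so Lemma~\ref{lem:cone} is lost, and the main task is to show that anisotropy does not accumulate.

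If it did, we would obtain a stationary pair of degenerate networks, in the manner of \cite{FK}. One records the largest conductances, the other the largest resistances, and their growth rates have non-negative sum. We rotate the second network by an element of $G$. This preserves its growth rate, but makes a strong edge of the first network weak in the second. Their pairing is then non-increasing, and it drops during long runs of an irreducible IFS. So the sum of the growth rates is negative after all.

\subsection{A Stationary Sequence of Forms}

Suppose that $F_0\in\bff$ is irreducible. Write $D_0=D_{F_0}$, let $\Lambda_0$ be the multiple of $\Lambda_{F_0}$ which fixes $D_0$, and let $\Lambda_0^*$ be its dual.

\begin{lem}\label{lem:far}
For all $H,\epsilon>0$ there is $L$ such that
\[
h(\Lambda_0^LX,D_0)\le\epsilon+\big(h(X,D_0)-H\big)^+\qquad\text{for all }X\in\cd^\circ.
\]
\end{lem}

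\begin{proof}
For $h(X,D_0)\le H$ use Proposition~\ref{prop:contr}(b). Otherwise choose $t>0$ so that $X'=D_0+tX$ is at distance $H$ from $D_0$. A direct calculation gives $h(X,X')=h(X,D_0)-H$. Now compare $\Lambda_0^LX$ with $\Lambda_0^LX'$.
\end{proof}

\begin{propn}\label{prop:stat}
There is a stationary sequence $(B_n,A_n)_{n\in\mathbb Z}$, in which $B_n$ has the law of a block and is independent of $(B_i,A_i)_{i<n}$, such that
\[
A_n\in\cd^\circ,\qquad|A_n|=1,\qquad\Lambda_{B_n}A_{n-1}=\alpha_nA_n.
\]
Moreover $\log\alpha_n$ is integrable, and $h(A_n,D)=o(|n|)$ almost surely.
\end{propn}

\begin{proof}
\emph{Step 1: a stationary limit.}
Take i.i.d.\ blocks $B_n$, and put $Z_0=D$, $Z_n=\Lambda_{B_n}Z_{n-1}$ and
\[
A_n=\frac{Z_n}{|Z_n|},\qquad Y_n=\frac{Z_n^*}{|Z_n^*|},\qquad s_n=\frac1{|Z_n|\,|Z_n^*|}\le C.
\]
With $\alpha_n=|\Lambda_{B_n}A_{n-1}|$ and $\beta_n=|\Lambda^*_{B_n}Y_{n-1}|$ we have
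\begin{equation}\label{eq:rec}
\alpha_nA_n=\Lambda_{B_n}A_{n-1},\qquad\beta_nY_n=\Lambda^*_{B_n}Y_{n-1},\qquad\alpha_n\beta_ns_n=s_{n-1}.
\end{equation}
Also the matrix product $A_nY_n$ is $s_n$ times the identity.

Take a weak limit of the Ces\`aro averages of the shifted laws of $(B_n,A_n,Y_n,s_n)_n$. This is a stationary two-sided process, which we denote by the same letters. The identities persist by continuity, and $B_n$ remains independent of the past.

The function $\log(\alpha_n\beta_n)$ is upper semicontinuous. We have $\alpha_n\le1$, and $\log\beta_n$ is at most a constant times the depth of $B_n$. Before the limit, $\sum_{i=1}^n\log(\alpha_i\beta_i)=\log(s_0/s_n)\ge-C$. Hence in the limit
\begin{equation}\label{eq:nonneg}
\be\log\alpha_1+\be\log\beta_1\ge0,
\end{equation}
and both logarithms are integrable. In particular $\alpha_n,\beta_n>0$ almost surely, and the event $\{s_n>0\}$ does not depend on $n$.

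Suppose that this event has positive probability, and condition on it. This preserves stationarity and the independence of $B_n$ from the past, and now $A_n\in\cd^\circ$. The stationary sequence $\log s_n$ has integrable increments, so it is $o(|n|)$ by the ergodic theorem. By \eqref{eq:basic} the proposition follows.

We therefore assume that $s_n=0$ almost surely, and seek a contradiction.

\emph{Step 2: rotating the resistances.}
Let $g\in G$ be a function of $(A_0,Y_0)$. Define $Y'_0=gY_0$ and $\beta'_nY'_n=\Lambda^*_{B_n}Y'_{n-1}$, with $|Y_n'|=1$. Given the past at time $0$, the blocks $g^{-1}B_n$, $n\ge1$, are i.i.d.\ with the original law. So $(g^{-1}Y'_n,\beta'_n)_n$ has the same conditional law as $(Y_n,\beta_n)_n$. We want to choose $g$ so that, almost surely,
\begin{equation}\label{eq:trans}
J(A_n)\text{ does not refine }J(Y'_n)\quad\text{for any }n\ge0.
\end{equation}

As $A_n,Y_n\ne0$, the partition $J(A_n)$ has a class with at least two points, and $J(Y_n)$ has at least two classes. A stationary monotone sequence is constant. So by \eqref{eq:J} and Lemma~\ref{lem:part}, the singletons of these partitions do not depend on $n$. For simplices and cross-polytopes, neither do the partitions themselves.

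If $J(Y_0)$ has a singleton $y$, choose $g$ so that $gy$ is not a singleton of $J(A_0)$. This gives \eqref{eq:trans}. For polygons there is always such a singleton. Indeed Lemma~\ref{lem:planar} and \eqref{eq:basic} give $\beta_n\max_x\min_{y\ne x}R_{Y_n}(x,y)\ge c$ before the limit, and hence in the limit.

For a simplex, $G$ is transitive on pairs of corners. Choose $g$ so that $gJ(Y_0)$ separates a pair joined in $J(A_0)$.

For a cross-polytope with no singleton in $J(Y_0)$, antipodal corners are joined in $J(Y_0)$ by Lemma~\ref{lem:part}(c). Since $G$ is transitive on non-antipodal pairs, the same choice works unless $J(A_0)$ joins only antipodal pairs.

Consider this remaining event, which is shift invariant, and suppose it has positive probability. On it some pair $\{x,-x\}$ is a class of every $J(A_n)$. By Lemma~\ref{lem:junc}(a) the cluster of $x$ runs along the diagonal, which is therefore covered in $B_n$. Since $B_n$ is independent of the past and has a $G$-invariant law, all diagonals are covered in almost every block. Each conductance of $A_{n-1}$ is then divided by the number of leaves on a diagonal, so $\alpha_n\le1/2$. For $Y_{n-1}$, each corner is joined at zero resistance to the corresponding vertex of the central leaf, so $\beta_n\le1$. By \eqref{eq:nonneg} the complement of this event has positive probability, and \eqref{eq:nonneg} remains true when we condition on it. So we may assume \eqref{eq:trans}.

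By \eqref{eq:pair} and \eqref{eq:trans}, $k\langle A_n,Y'_n\rangle$ is at least the smallest non-zero conductance of $A_n$ times the smallest non-zero resistance of $Y_n'$. The law of each factor is independent of $n$. Therefore
\begin{equation}\label{eq:tight}
\text{the variables }\log\langle A_n,Y'_n\rangle,\ n\ge0,\text{ are tight.}
\end{equation}

\emph{Step 3: the pairing decays.}
By \eqref{eq:pair}, the sequence
\[
q_n=\langle A_n,Y'_n\rangle\prod_{i=1}^n\alpha_i\beta'_i
\]
is non-increasing. Apply the ergodic theorem separately to $(\alpha_i)$ and $(\beta_i')$. With \eqref{eq:tight}, it shows that $n^{-1}\log q_n$ converges in probability. The limit is non-positive, and has non-negative mean by \eqref{eq:nonneg}. Hence
\begin{equation}\label{eq:zero}
n^{-1}\log q_n\to0\quad\text{in probability.}
\end{equation}

Choose $\delta>0$ with $\bp(\langle A_n,Y'_n\rangle<\delta)\le1/4$ for all $n$. Since $s_0=0$, the pair $(A_0,Y_0)$ is a limit of pairs $(X/|X|,X^*/|X^*|)$ with $h(X,D)\to\infty$. So Lemma~\ref{lem:far} and \eqref{eq:basic} give, for each $\epsilon>0$, a deterministic $L$ such that
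\[
|\Lambda_0^LA_0|\;|(\Lambda_0^*)^LY_0|\le\epsilon^2.
\]
One of the two factors is at most $\epsilon$ with probability at least $1/2$. Both are bounded by a constant $C$ independent of $L$, because $\Lambda_0D_0=D_0$. As $\Lambda_0^*$ commutes with $G$, the law of each factor is unchanged when $A_0$ and $Y_0$ are replaced by $A_n$ and $Y_n'$. Take $\epsilon=\delta/2C$. For each $n$, with probability at least $1/4$,
\[
\langle\Lambda_0^LA_n,(\Lambda_0^*)^LY'_n\rangle\le\delta/2\le\tfrac12\langle A_n,Y'_n\rangle.
\]
Independently of this, the next $L$ blocks all equal $F_0$ with a fixed positive probability. Thus $\bp(q_{n+L}\le q_n/2)\ge2c$ for some $c>0$ and all $n$. With probability at least $c$, a fraction at least $c$ of the times $n=0,L,\dots,(j-1)L$ have this property. So $\bp(q_{jL}\le2^{-cj})\ge c$ for all $j$, contrary to \eqref{eq:zero}.
\end{proof}

\subsection{Convergence of the Graph Forms}

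We write $X=e^{a+o(n)}X'$ if $e^{a-o(n)}X'\le X\le e^{a+o(n)}X'$.

\begin{thm}\label{thm:V}
Let $\bff$ be simple with an irreducible member, and let $1<V<\infty$. Almost surely the graph forms converge. Up to a scalar, the limit is unchanged if $D$ is replaced by any form in $\cd^\circ$. There is a constant $\lambda>0$ such that, almost surely and uniformly in $w$,
\begin{equation}\label{eq:lambda}
E_w=e^{\lambda|w|+o(|w|)}D.
\end{equation}
\end{thm}

\begin{proof}
Build $T$ from the blocks $B_0,B_{-1},\dots$ of Proposition~\ref{prop:stat}, starting at the root. Suppose $n(j)\le n<n(j+1)$. For $i\le j$ let $d_i$ be the distance between $A_{-i}$ and the common form $X_n^w$, $|w|=n(i)$. Then $d_{i-1}\le d_i$. Also $d_j=o(j)$, since $n(j+1)-n(j)=o(j)$.

Fix $H$ and $\epsilon<1/4$, and take $L$ from Lemma~\ref{lem:far} for $H+1$ and $\epsilon$. Call $i$ \emph{good} if $h(A_{-i},D_0)\le H$ and $B_{-i+1}=\dots=B_{-i+L}=F_0$. For good $i$, applying the lemma to both forms gives
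\[
d_{i-L}\le2\epsilon+(d_i-1)^+.
\]
The invariant $\sigma$-field $\mathcal I$ is contained in the past up to null sets. So the density of good indices is $\bp(B_1=F_0)^L\,\bp(h(A_0,D_0)\le H\mid\mathcal I)$. Almost surely this is positive for some integer $H$. The number of disjoint good runs between $j/2$ and $j$ then grows linearly, so $d_{\lfloor j/2\rfloor}\le2\epsilon$ for large $n$. Hence $d_{\lfloor j/2\rfloor}\to0$. The same argument applies to any starting form.

In particular $A_{-i}$ is a function of $B_{-i},B_{-i-1},\dots$, so the process is ergodic. Put $E_w=A_{-i}/(\alpha_0\alpha_{-1}\cdots\alpha_{-i+1})$ for $|w|=n(i)$, and define the other $E_w$ by taking traces. This family is compatible. The ergodic theorem gives \eqref{eq:lambda} at necks, with
\[
\lambda=-\be\log\alpha_0\,/\,\be n(1).
\]
Here $\lambda>0$ because $\alpha_0<1$. The gaps between necks are $o(|w|)$, so \eqref{eq:lambda} holds everywhere.

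As $d_{\lfloor j/2\rfloor}\to0$, there are $\rho_n$ with $X_n^w/\rho_n=e^{o(1)}E_w$ uniformly for $|w|\le n(\lfloor j/2\rfloor)$. This gives (L1), and (L2) for these nodes. By \eqref{eq:lambda} at level $n$ and monotonicity, $X_n^w=e^{-\lambda n+o(n)}E_w$ for all $|w|\le n$. Thus $X_n^w/\rho_n=e^{o(n)}E_w$. This gives (L2) for the remaining nodes, which have $|w|\ge(1/2-o(1))n$.
\end{proof}

The proof of \eqref{eq:lambda} also applies when $V=1$, for any family, with the stationary sequence supplied by Theorem~\ref{thm:one}.

\subsection{Failure of Convergence}

The Vicsek set has a continuum of eigenforms \cite{Met1}. In the $V$-variable setting the approximations wander among them.

\begin{thm}\label{thm:fail}
Let $1<V<\infty$. Suppose that all members of $\bff$ are cruciform and that their ratios are not all equal. Let $R_n$ be the effective resistance of $X_n$, and let $x,y$ be corners with $y\ne\pm x$. Almost surely $R_n(x,-x)/R_n(y,-y)$ has lower limit $0$ and upper limit $\infty$. In particular the graph forms do not converge.
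\end{thm}

\begin{proof}
We claim that in any finite tree the current from $x$ to $-x$ uses only the leaves on that diagonal, and that all other corners have a common potential. This is true for $D$ itself. For the induction step, send such a current through each diagonal $1$-cell. A component of the remaining $1$-cells touches just one diagonal cell, at points of equal potential, and we give it that potential. The resulting function is harmonic. The other corners are all joined to the central cell along their own diagonals, which proves the claim.

So $R_n(x,-x)$ is $2/k$ times the number of $n$-cells on the diagonal, and this number is multiplicative over blocks. At the necks, the logarithm of the ratio is therefore a random walk, with symmetric steps by $G$-invariance.

It remains to see that the steps are not identically zero. Give type 1 to the $1$-cells on $[-x,x]$ and type 2 to the others. Let the next environment be a neck in which these types have IFSs with different ratios. This block has positive probability and its two diagonals have different numbers of leaves.
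\end{proof}

\section{Convergence on Random Recursive Fractals}

\subsection{Overview}
Here $\bff$ is simple and planar and $V=\infty$. There are no necks, but different subtrees are independent, and irreducibility is not needed. The argument of Dekking and Host \cite{DH} gives tightness of the resistance at a corner, and Lemma~\ref{lem:planar} extends this to all resistances.

No small cell carries much energy, which yields concentration, as in the homogenization arguments of \cite{KK,CJQ}. So subsequential limits are functions of the tree. We identify them by improving the best constants comparing two limits, a strategy used in \cite{BBKT,GM}.

Let $\cg_j$ be the finite $\sigma$-field generated by $T|j$. Put $b_n=\be|X_n|$ and $\hX_n=X_n/b_n$. Let $W(X)$ be the least $W$ with $W^{-1}D\le X\le WD$.

\subsection{Moment Estimates}

\begin{propn}\label{prop:mom}
We have $\sup_n\be W(\hX_n)^p<\infty$ for all $p$. Also $b_{n+j}\le C\theta^jb_n$ for some $\theta<1$.
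\end{propn}

\begin{proof}
Let $r_n=1/X_n(1_x)$, whose law does not depend on $x$, and let $a_n$ be its least median. Refining the smallest cells gives $C^{-1}X_n\le X_{n+1}\le CX_n$. Decomposing at the root and using \eqref{eq:series} gives
\begin{equation}\label{eq:r}
r_{n+1}\ge r_n^x+k^{-1}\min_{y\ne x}r_n^y,
\end{equation}
where the $r_n^y$, $y\in V_0$, are independent copies of $r_n$. Thus $a_n\le a_{n+1}\le Ca_n$, and
\[
\be\Big(\min_{y\ne x}\log r_n^y-\log r_n^x\Big)^+\le\be\log r_{n+1}-\be\log r_n+\log k\le C.
\]
The $q$- and $(1-q)$-quantiles of $\log r_n$ therefore differ by at most $Cq^{-k}$. So $\log(r_n/a_n)$ is tight.

Iterating \eqref{eq:r} along the spine, $r_{n+j}$ dominates a sum of $j$ independent variables, each at least $a_n/k$ with probability at least $2^{-k}$. Hence $a_{n+j_0}\ge2a_n$ for a fixed $j_0$, and $a_n/a_{n+j}\le C\theta^j$ with $\theta<1$.

Next, \eqref{eq:r} gives $\bp(r_{n+1}<t)\le k\,\bp(r_n<kt)^2$. So $u(t)=k\sup_n\bp(r_n<ta_n)$ satisfies $u(t)\le u(Ct)^2$ for $t\le1$. By tightness $u(t)\to0$ as $t\to0$, and it then does so faster than any power of $t$. Thus all moments of $a_n|X_n|$ are bounded, and $b_n\asymp1/a_n$.

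Let $\xi_n$ be the largest effective resistance of $X_n$, divided by $a_n$. By Lemma~\ref{lem:planar} and the $G$-invariance of the law of $X_n$,
\[
\bp(\xi_n>t)\le k\,\bp(r_{n+1}>cta_n).
\]
So $\xi_n$ is tight. Joining two corners by a chain of distinct $j$-cells gives
\[
\xi_{n+j}\le C\theta^j(\xi^{(1)}+N^j\xi^{(2)}),
\]
where $\xi^{(1)}\ge\xi^{(2)}$ are the two largest of at most $N^j$ independent copies of $\xi_n$. Take any $p\ge1$ with $N\theta^p<1$, and then $j$ with $(2C\theta^j)^pN^j\le1/4$. With $\xi_n'$ an independent copy, for every $t>0$,
\[
\be\xi_{n+j}^p\le\tfrac14\be\xi_n^p+C'\,\be\min(\xi_n,\xi_n')^p
\le\big(\tfrac14+C'\bp(\xi_n>t)\big)\be\xi_n^p+C't^p.
\]
By tightness we can choose $t$ so that the bracket is at most $1/2$ for all $n$. Hence $\sup_n\be\xi_n^p<\infty$. Finally $W(\hX_n)\le C(a_n|X_n|+\xi_n)$.
\end{proof}

\subsection{Concentration and Comparison}

\begin{lem}\label{lem:conc}
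There is $\theta_1<1$ such that $\|\hX_n(f)-\be[\hX_n(f)\mid\cg_j]\|_2\le C_f\theta_1^j$ for all $n,j$ and $f$. Consequently $(\hX_n)$ is relatively compact in $L^2$.
\end{lem}

\begin{proof}
We may assume $n\ge j$. For $|w|=j$ let $e_w=X_n^w(f_w)/b_n$ be the energy in $w$ of the harmonic extension of $f$. Put $W_w=W(X_n^w/b_{n-j})$ and $W_*=\max_wW_w$. The total current of $f$ for $\hX_n$ is at most $CW(\hX_n)$. So \eqref{eq:flow} and Proposition~\ref{prop:mom} give
\[
\sum_we_w\le CW(\hX_n),\qquad e_w\le C\theta^jW_w\,W(\hX_n)^2.
\]
Resampling $\sigma^wT$ increases $\hX_n(f)$ by at most $W_wW'_we_w$, where $W_w'$ is an independent copy of $W_w$. By the Efron--Stein inequality, applied conditionally on $\cg_j$,
\[
\be\operatorname{Var}(\hX_n(f)\mid\cg_j)\le C\,\be\sum_wW_w^2e_w^2\le C\theta^j\,\be\big[W_*^3W(\hX_n)^3\big].
\]
Since $\|W_*\|_p\le C_pN^{j/p}$ for every $p$, the estimate follows. Compactness follows because $L^2(\cg_j)$ is finite dimensional.
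\end{proof}

Let $\mathcal L$ be the compact set of $L^2$ limit points of $(\hX_n)$. Each $U\in\mathcal L$ is a $G$-equivariant function of $T$, has $\be|U|=1$, and satisfies the moment bounds of Proposition~\ref{prop:mom}. For any form $U=U(T)$ write
\[
\Lambda^jU=\Lambda_{T|j}\big((U(\sigma^wT))_{|w|=j}\big),\qquad\overline\Lambda^jU=\be[\Lambda^jU\mid\cg_j].
\]

\begin{lem}\label{lem:comp}
Let $U,U'\in\cd^\circ$ be functions of $T$, where $U$ satisfies those moment bounds. Uniformly in $j$ and $U$:
\begin{enumerate}
\item[(a)] if $U'\le(t+\zeta)U$, with $t\ge0$ constant and $\zeta=\zeta(T)\ge0$, then $\overline\Lambda^jU'\le(t+C\|\zeta\|_2)\overline\Lambda^jU$;
\item[(b)] for each $\eta>0$ there is $\eta'>0$ such that, if $U'\le U$ and $\bp(U'\le(1-\eta)U)\ge\eta$, then $\overline\Lambda^jU'\le(1-\eta')\overline\Lambda^jU$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that the form of one cell in a network is changed from $X$ to $X'$, where $W^{-1}X\le X'\le WX$. Let $u,u'$ be the harmonic extensions of $f$ before and after, let $v=u'-u$, and let $Z$ be the energy of the other cells. Since $(Z+X)(u,v)=(Z+X')(u',v)=0$,
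\[
X'(v)\le(Z+X')(v)=(X-X')(u,v)\le WX'(u)^{1/2}X'(v)^{1/2}.
\]
Hence $X'(u')\le4W^3X(u)$, and symmetrically $X(u)\le4W^3X'(u')$.

Now let $e_w$ be the energy in $w$ of the harmonic extension defining $\Lambda^jU(f)$. Let $\bar e_w$ be the same quantity after the form in $w$ is replaced by $D$. These agree within a factor $4W(U(\sigma^wT))^3$, and given $\cg_j$ the variable $\bar e_w$ is independent of $\sigma^wT$. It follows that $\be[e_w\mid\cg_j]\asymp\be[\bar e_w\mid\cg_j]$, and that for $\zeta\ge0$
\[
c\,\be[\zeta W(U)^{-3}]\,\be[e_w\mid\cg_j]\le\be[\zeta(\sigma^wT)e_w\mid\cg_j]\le C\|\zeta\|_2\,\be[e_w\mid\cg_j].
\]
Use the same extension as a test function for $\Lambda^jU'(f)$, and sum over $w$. The upper bound gives (a). The lower bound, with $\zeta$ the indicator of $\{U'\le(1-\eta)U\}$, gives (b).
\end{proof}

\subsection{Uniqueness of the Limit}

A \emph{string} is a sequence $(U_j,\gamma_j)_{j\ge0}$ in $\mathcal L\times[1,\sup_nb_n/b_{n+1}]$ with $U_j=\gamma_j\Lambda^1U_{j+1}$. Strings form a compact set in the product topology, which the shift maps into itself. By a diagonal argument, every element of $\mathcal L$ begins a string. A string defines the compatible family
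\[
E_w=\gamma_0\cdots\gamma_{|w|-1}\,U_{|w|}(\sigma^wT).
\]
Comparing $U_j$ with $D$ in both directions by Lemma~\ref{lem:comp}(a), we get $\overline\Lambda^jU_j\asymp X_j$. As $\be|U_0|=1$, it follows that
\begin{equation}\label{eq:mart}
\be[U\mid\cg_j]\asymp\hX_j\qquad\text{uniformly in }U\in\mathcal L\text{ and }j.
\end{equation}

\begin{propn}\label{prop:uniq}
The set $\mathcal L$ has exactly one element.
\end{propn}

\begin{proof}
For $U,U'\in\mathcal L$ consider the best deterministic constants with $t^-U\le U'\le t^+U$ almost surely. The normalization gives $t^-\le1\le t^+$. Let $\Theta$ be the supremum of $t^+/t^-$ over all pairs. It is finite by \eqref{eq:mart} and martingale convergence. Suppose that $\Theta>1$.

Let $\mathcal K$ be the compact set whose elements consist of two strings and constants $t^\pm$, such that $\Theta^{1/2}\le t^+/t^-\le\Theta$ and the two families satisfy $t^-E_w\le E'_w\le t^+E_w$ almost surely for all $w$.

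We claim that, for each element of $\mathcal K$, with positive probability one of the spaces $S_\emptyset^\pm$ of Lemma~\ref{lem:rigid} contains only constants. Suppose not, and fix $x\in V_0$. By $G$-invariance, with positive probability $S_\emptyset^+$ contains a function with non-zero current at $x$. By Lemma~\ref{lem:rigid}(a), so then does every $S^+_{x^l}$. The event that this holds for all large $l$ is a tail event for the independent parts of $T$ along the spine, so it has probability one. The same is true for $S^-$. By the moment bounds, $(E_w)$ is almost surely recurrent at $x$. This contradicts Lemma~\ref{lem:rigid}(b) and proves the claim.

Hence each element of $\mathcal K$ has an $\eta>0$ such that
\begin{equation}\label{eq:alt}
\bp\big(E'_\emptyset\le(1-\eta)t^+E_\emptyset\big)\ge\eta\quad\text{or}\quad\bp\big(t^-E_\emptyset\le(1-\eta)E'_\emptyset\big)\ge\eta.
\end{equation}
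This persists in a neighbourhood with $\eta/2$. By compactness, one $\eta$ serves for all of $\mathcal K$.

Take $U,U'\in\mathcal L$ and extend them to strings. Let $t_j^\pm$ be the best constants comparing their families at level $j$. By monotonicity of the trace, $t_j^+\uparrow t^+$ and $t^-_j\downarrow t^-$, with $t^+/t^-\le\Theta$. Suppose that $t_0^+/t_0^-\ge\Theta^{1/2}$. Then every shift of the two strings, with $t^\pm$ rescaled accordingly, belongs to $\mathcal K$. If the first alternative in \eqref{eq:alt} holds for the $j$th shift, Lemma~\ref{lem:comp}(b) gives
\[
\be[U'\mid\cg_j]\le(1-\eta')\,t^+\,\be[U\mid\cg_j].
\]
If this happens for infinitely many $j$, then $t_0^+\le(1-\eta')t^+$. Otherwise the second alternative gives $t^-\le(1-\eta')t_0^-$ in the same way. Thus $t_0^+/t_0^-\le\max\{\Theta^{1/2},(1-\eta')\Theta\}$ for every pair, contrary to the definition of $\Theta$.
\end{proof}

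\begin{thm}\label{thm:inf}
Let $\bff$ be simple and planar, and let $V=\infty$. There is a constant $\rho\in(0,1)$ such that almost surely the graph forms converge with $\rho_n=\rho^n$, and \eqref{eq:lambda} holds with $\lambda=-\log\rho$. Up to a constant, the limit is unchanged if $D$ is replaced by any $G$-invariant form in $\cd^\circ$.
\end{thm}

\begin{proof}
Let $\mathcal L=\{U\}$. Then $\hX_m\to U$ in $L^2$, and $\Lambda^1U=\rho U$ for a constant $\rho$. Let $\zeta_m\ge0$ be least such that $\hX_m$ and $U$ agree within a factor $1+\zeta_m$. The moment bounds give $\epsilon_m:=C\|\zeta_m\|_2\to0$. By Lemma~\ref{lem:comp}(a), for all $j$,
\[
(1+\epsilon_m)^{-1}\,\be[U\mid\cg_j]\le\frac{\be[X_{m+j}\mid\cg_j]}{b_m\rho^j}\le(1+\epsilon_m)\,\be[U\mid\cg_j].
\]
Taking expectations shows that $b_n/\rho^n$ has a positive finite limit. So $\rho<1$ by Proposition~\ref{prop:mom}.

Now take $j=\lfloor n/2\rfloor$ and $m=n-j$. By martingale convergence $\be[\hX_n\mid\cg_j]\to U$ almost surely. By Lemma~\ref{lem:conc} and the Borel--Cantelli lemma, $\hX_n\to U$ almost surely. Applying this to each subtree gives (L1), with $E_w=c\rho^{-|w|}U(\sigma^wT)$.

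By \eqref{eq:mart} and Jensen's inequality, $W(\hX_j)\le C\,\be[W(U)\mid\cg_j]$. So $\overline W=\sup_jW(\hX_j)$ has all moments, by Doob's inequality. There are at most $N^l$ nodes at level $l$, and hence $\max_{|w|=l}\overline W(\sigma^wT)=e^{o(l)}$ almost surely. This gives (L2) and \eqref{eq:lambda}.

Finally, another $G$-invariant starting form gives traces comparable to $X_n$ uniformly in $n$. Proposition~\ref{prop:mom} and Lemma~\ref{lem:conc} hold for them too. The proof of Proposition~\ref{prop:uniq} is unchanged if $\mathcal L$ contains the limit points of both sequences.
\end{proof}

\section{Diffusion and Spectral Asymptotics}

\subsection{Overview}
We work in the setting of any of Theorems~\ref{thm:one}, \ref{thm:V} and \ref{thm:inf}. In the random models statements hold almost surely. The compatible family defines a resistance form, and Croydon's theorem gives convergence of the random walks. Two variational estimates then control the spectral measure at each point, and with it the counting function and the heat kernel.

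\subsection{The Measure and the Diffusion}

Let $G_n$ be the graph on $V_n$ in which the vertices of each $n$-cell form a complete graph. Let $M_n$ be the number of $n$-cells. The stationary law $\mu_n$ of simple random walk on $G_n$ spreads mass $1/M_n$ evenly over the vertices of each $n$-cell.

\begin{lem}\label{lem:mass}
The measures $\mu_n$ converge weakly to a non-atomic measure $\mu$ with support $K$. In the random models there is a constant $\kappa>0$ with $\mu(K_w)=e^{-\kappa|w|+o(|w|)}$ uniformly in $w$.
\end{lem}

\begin{proof}
Consider the proportion of $n$-cells descended from $w$. For a scale irregular tree it is $1/M_{|w|}$. For $V<\infty$ it is constant from the next neck onwards, and equals $1/M_{|w|}$ when $|w|$ is a neck. The law of large numbers gives the estimate, with $\kappa=\be\log M_{n(1)}/\be n(1)$.

For $V=\infty$ put $\kappa=\log\be M_1$. The proportion tends to $e^{-\kappa|w|}Z(\sigma^wT)/Z(T)$, where $Z>0$ is the Galton--Watson martingale limit. This has all positive moments. It has all negative moments too, since $\bp(Z<t)\le\bp(Z<e^\kappa t)^2$. The estimate follows from the Borel--Cantelli lemma.

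The limiting proportions define a non-atomic measure on the branches of $T$. Let $\mu$ be its image in $K$. Cells of one level overlap in finitely many points, so $\mu(K_w)$ is the limiting proportion for $w$.
\end{proof}

We use the following result of Croydon \cite[Theorem 1.2 and Section 7]{Cro}. Consider compact resistance metric spaces, each with a finite measure of full support, a marked point and a continuous map to $\br^d$. If they converge to such a space in the spatial Gromov--Hausdorff--Prokhorov sense, then the images of the associated processes, started at the marked points, converge in law in $D([0,\infty),\br^d)$.

\begin{thm}\label{thm:walk}
The increasing limit
\[
\ce(u)=\lim_{n\to\infty}\sum_{|w|=n}E_w(u\circ\psi_w),
\]
on the continuous functions for which it is finite, is a resistance form on $K$ and a local regular Dirichlet form on $L^2(K,\mu)$. Its resistance metric $R$ induces the Euclidean topology. If $x_n\in V_n$ and $x_n\to x$, then simple random walk on $G_n$, started at $x_n$ and jumping at rate $T_n=k(k-1)M_n/\rho_n$, converges in law to the diffusion of $\ce$ started at $x$.
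\end{thm}

\begin{proof}
A compatible sequence of networks defines a resistance form on $V_*$, which extends to the $R$-completion \cite[Chapter 2]{Kig1}. By (L2), two vertices of a cell $v$ are at distance at most $C\theta^{|v|}$. Chaining through nested cells gives $\diam_R(V_*\cap K_w)\le C\theta^{|w|}$.

Let $u_w$ equal $1$ on $\psi_w(V_0)$, vanish on the rest of $V_{|w|}$, and be harmonic in each cell of that level. It equals $1$ in the cell $w$ and $0$ in the cells disjoint from it. So these are at distance at least $1/\ce(u_w)$ from the cell $w$. Thus $R$ and the Euclidean metric are uniformly equivalent on $V_*$, and the completion is $K$. The form is a regular Dirichlet form by \cite[Chapter 9]{Kig2}. It is local because no sufficiently small cell meets two given disjoint compact sets.

Let $R_n$ be the effective resistance on $G_n$. By (L1), $\rho_nR_n\to R$ on each $V_l$. By (L2) and the same chaining, every point of $V_n$ is within $\rho_nR_n$-distance $C\theta^l$ of the vertices of an $l$-cell containing it. Hence $\sup_{V_n\times V_n}|\rho_nR_n-R|\to0$. With Lemma~\ref{lem:mass} this verifies the hypothesis of Croydon's theorem. The process of $(V_n,\rho_nR_n,\mu_n)$ is the stated walk.
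\end{proof}

\subsection{Spectral Dimension}

The domain of $\ce$ embeds compactly in $C(K)$. So there is an orthonormal basis of Neumann eigenfunctions $\phi_i$, with eigenvalues $\lambda_i\to\infty$. Put $\mathcal N_x(s)=\sum_{\lambda_i\le s}\phi_i(x)^2$. The counting function and the heat kernel are
\[
\mathcal N(s)=\int_K\mathcal N_x(s)\,\mu(dx),\qquad p_t(x,x)=\int_{[0,\infty)}e^{-st}\,d\mathcal N_x(s).
\]

\begin{thm}\label{thm:spec}
In the random models, almost surely $(K,R)$ has Hausdorff dimension $d_f^r=\kappa/\lambda$. With $d_s/2=\kappa/(\kappa+\lambda)=d_f^r/(d_f^r+1)$ we have
\[
\mathcal N(s)=s^{d_s/2+o(1)}\quad(s\to\infty),\qquad p_t(x,x)=t^{-d_s/2+o(1)}\quad(t\to0),
\]
uniformly in $x\in K$. For every scale irregular tree, $\mathcal N(T_n)\asymp M_n$ and $p_{1/T_n}(x,x)\asymp M_n$, uniformly in $n$ and $x$.
\end{thm}

\begin{proof}
Let $x\in K_w$ with $|w|=n$. The cell $w$ meets at most $kN$ other $n$-cells. So \eqref{eq:lambda}, Lemma~\ref{lem:mass} and chaining give
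\[
\diam_RK_w\le e^{-\lambda n+o(n)},\qquad\ce(u_w)\le e^{\lambda n+o(n)},\qquad\|u_w\|_2^2\le e^{-\kappa n+o(n)}.
\]
Covering by $n$-cells gives $d_f^r\le\kappa/\lambda$. The open ball about $x$ of radius $1/\ce(u_w)$ lies in the cells meeting $K_w$. The mass distribution principle therefore gives $d_f^r\ge\kappa/\lambda$.

The number $\mathcal N_x(s)$ is the maximum of $u(x)^2$ over unit vectors $u$ in the span of $\{\phi_i:\lambda_i\le s\}$. Such a $u$ has $\ce(u)\le s$, and $u^2\le1/\mu(K_w)$ somewhere in $K_w$. Hence
\begin{equation}\label{eq:up}
\mathcal N_x(s)\le\frac2{\mu(K_w)}+2s\diam_RK_w.
\end{equation}
Next expand $u_w(x)=1$ in eigenfunctions, split the sum at $s$, and apply the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{eq:low}
1\le\|u_w\|_2\,\mathcal N_x(s)^{1/2}+\Big(\ce(u_w)\int_{(s,\infty)}\frac{d\mathcal N_x(r)}r\Big)^{1/2}.
\end{equation}

Put $\gamma=\kappa/(\kappa+\lambda)<1$. Choosing $n$ with $e^{(\kappa+\lambda)n}\asymp s$ in \eqref{eq:up} gives $\mathcal N_x(s)\le s^{\gamma+o(1)}$. The integral in \eqref{eq:low} is then at most $s^{\gamma-1+o(1)}$. Now choose $n$ with $e^{(\kappa+\lambda)n}\asymp s^{1-\epsilon}$. The last term of \eqref{eq:low} tends to zero, so $\mathcal N_x(s)\ge s^{(1-\epsilon)\gamma-o(1)}$. Thus $\mathcal N_x(s)=s^{\gamma+o(1)}$ uniformly in $x$, and both asymptotic formulae follow by integration.

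For a scale irregular tree we have $E_w\asymp D/\rho_n$, $\mu(K_w)=1/M_n$ and $C^{-j}\rho_n\le\rho_{n+j}\le C\theta^j\rho_n$. So \eqref{eq:up} gives $\mathcal N_x(T_n)\le CM_n$, and for $s=T_n$ the integral in \eqref{eq:low} is at most $C\rho_n$. Applying \eqref{eq:low} with $|w|=n-n_0$, for a large fixed $n_0$, gives $\mathcal N_x(T_n)\ge cM_n$. Integration completes the proof.
\end{proof}

\end{document}
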